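\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\statement}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Can the QCD Axion Stay out of the Swampland?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The original de Sitter swampland conjecture is widely held to be incompatible with particle physics. The maxima of the Higgs, QCD axion and pion potentials have been argued to limit its $O(1)$ constant to $c\lesssim 10^{-2}$. We determine what these maxima imply. We first prove a sharp no-go theorem: every barrier must decay exponentially in some direction of field space. We then show that this direction need not be a light one. One massive scalar with a bounded restoring force makes a general matter sector obey the conjecture on the whole field space, with $c$ arbitrarily close to the slope of the quintessence potential. For the standard model with a QCD axion we give an explicit model with $c>0.5$ and no long-range force, in which the new scalars are expected to stay pinned even inside neutron stars. The model is fine-tuned, and we do not claim a string embedding.
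\end{abstract}

\section{Introduction}

Many consistent low-energy theories are believed to have no completion in quantum gravity, and are said to lie in the swampland \cite{Vafa,OV}. One of the strongest proposed criteria is the de Sitter conjecture \cite{Obied}, which requires the logarithmic slope of a positive potential to exceed a constant $c\sim O(1)$. Can the standard model, together with a QCD axion, satisfy it?

The accepted answer is no. Denef, Hebecker and Wrase \cite{DHW} found a violation at the maximum of the Higgs potential, and suggested coupling the Higgs to quintessence. Murayama, Yamazaki and Yanagida \cite{MYY} gave a no-go theorem for modifications of the Higgs sector, and found that the QCD axion is excluded except in exotic scenarios. The coupling to quintessence was then shown to be in tension with the equivalence principle \cite{HIM}.

The strongest result is due to Choi, Chway and Shin \cite{CCS}. From the maximum of the pion potential they obtained
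\begin{equation}
c<1.4\times 10^{-2}
\label{CCSbound}
\end{equation}
for arbitrary quintessence potential and couplings, and $c<2\times10^{-5}$ for generic couplings. They also argued that additional scalars cannot significantly relax these bounds. Such results motivated the refined conjecture \cite{GK,OPSV}; see \cite{Andriot} for a recent review.

One possibility was raised in \cite{DHW} and left for future work: a modulus which is stabilized in our vacuum but not at the maximum. Cicoli et al.\ \cite{Cicoli} built models of this type for the Higgs potential. In their first model a critical point of positive energy survives, and is pushed to a trans-Planckian distance. For the pion, the analysis of \cite{CCS} found no room for such a field.

In this paper we show that there is room, and that \eqref{CCSbound} is not a model-independent bound. After recalling the conjectures (section \ref{sec.conj}), we correct and strengthen the no-go theorem of \cite{MYY} (section \ref{sec.nogo}). This isolates the assumption behind \eqref{CCSbound}. We then drop that assumption, and obtain a completion of a general matter sector (section \ref{sec.loophole}). Our main result is a model for the Higgs, the pseudoscalar mesons and the QCD axion (section \ref{sec.axion}). We discuss observational constraints (section \ref{sec.obs}), other sectors (section \ref{sec.beyond}) and the limitations of the result (section \ref{sec.status}). The proofs are in the Appendices.

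\section{Swampland Conjectures and Quintessence}\label{sec.conj}

We work in the Einstein frame and set $M_{\rm Pl}=2.4\times10^{18}$ GeV to one. Gradients are measured with the metric of the scalar kinetic terms.

\statement{Conjecture 1} (de Sitter conjecture \cite{Obied}): The total potential satisfies
\begin{equation}
\|\nabla V\|\ge c\,V
\label{dS}
\end{equation}
at every point of field space.

The distance conjecture \cite{OV} limits the useful range of the fields to $O(1)$. We will not use it to hide any violation of \eqref{dS}. The weak gravity conjecture \cite{WGC} gives $f_a\lesssim10^{-2}$ for the decay constant of the QCD axion \cite{MYY}, and we will allow this whole range.

Conjecture 1 requires dark energy to be the potential of a quintessence field $Q$. We assume
\begin{equation}
V_Q>0\;,\qquad -V_Q'\ge\lambda V_Q\;,
\label{VQ}
\end{equation}
with $Q=0$ and $V_Q\simeq\Lambda_Q^4\simeq(2.2\text{ meV})^4$ today. We use $\lambda=0.6$, the largest slope allowed in the analysis of \cite{Agrawal}. Evaluating \eqref{dS} in our vacuum shows that $c$ can never exceed the present slope of $V_Q$. The question is whether particle physics imposes anything stronger.

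\section{A No-Go Theorem}\label{sec.nogo}

The theorem of \cite{MYY} states that three conditions are incompatible: all critical values are non-positive, there is an isolated minimum of zero energy, and there is a second critical point (see also \cite{Conlon}). This is not literally true, since the saddle between two minima can escape to infinity. We give an example in Appendix \ref{app.nogo}. The right statement is a quantitative one.

Let $V$ be a $C^2$ function on a Riemannian field space, and let $p$ be our vacuum. We say that a path or cycle $\Gamma$ through $p$ is \emph{linked} with a set $\Sigma$, the wall, in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ ends at a fixed point of an isometry $\sigma$ preserving $V$, and every path from $p$ to a fixed point of $\sigma$ meets $\Sigma$.
\item[(b)] $\Gamma$ ends at a point $p'$ with $V(p')\le V(p)$, and every path from $p$ to $p'$ meets $\Sigma$.
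\item[(c)] $\Gamma$ is a map from a sphere, and every map homotopic to it meets $\Sigma$.
\end{enumerate}
Case (a) applies to the Higgs, with $\sigma:H\to-H$. Case (b) applies to a second vacuum. Case (c) applies to the axion circle and to the pion three-sphere.

\statement{Theorem 1.} {\it Let $\Gamma$ be linked with $\Sigma$. Suppose that the set $N$ of points within distance $\Delta$ of $\Gamma$ is compact, and that \eqref{dS} holds on $N$. Put $b_+=\max_\Gamma V$ and $b_-=\inf_{\Sigma\cap N}V$. If $b_->\max(V(p),0)$, then}
\begin{equation}
b_-\le e^{-c\Delta}\,b_+\;.
\label{nogo}
\end{equation}

The proof is an application of the standard deformation lemma \cite{Willem}. The bound is sharp: equality holds for $V=e^{-cQ}V_H$ and $\Sigma=\{H=0\}$, where
\[
V_H=\lambda_H(|H|^2-v^2)^2\;.
\]

On a complete field space we can send $\Delta\to\infty$, so that no such wall has a uniform height. Consider then $V=V_Q(Q)+V_{H,S}$ with arbitrary extra scalars $S$, and suppose that the electroweak vacuum is an isolated zero-energy minimum of $V_{H,S}$, up to gauge transformations. The boundary of a thin tube around its gauge orbit is a wall of uniform height, and it lies above $V(p)$ if $p$ is taken at large enough $Q$. By case (a), Conjecture 1 fails. This is the physical conclusion of \cite{MYY}, now for any complete metric and with no second critical point assumed.

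Theorem 1 also shows when \eqref{CCSbound} is valid. Let $\vec\chi$ be any number of massive canonical fields, let $\Gamma$ lie at $Q=\vec\chi=0$, and suppose that on the wall
\begin{equation}
V\ge b_+\left(1-d\,|Q|-\kappa|\vec\chi|\right)+\tfrac12m^2|\vec\chi|^2\;.
\label{harmonic}
\end{equation}
Minimizing over $\vec\chi$ and neglecting the dark energy, we obtain
\[
e^{-c\Delta}\ge1-d\Delta-\frac{\kappa^2b_+}{2m^2}\;.
\]
For $m\gg\kappa\sqrt{b_+}$ this gives $c\lesssim d$, and the quintessence coupling $d$ is limited by fifth-force experiments. This is the bound of \cite{CCS}, where the extra scalar is indeed given a quadratic potential.

However, experiments measure the mass only at the bottom of the well. They do not tell us that the restoring force keeps growing, as \eqref{harmonic} assumes.

\section{A Loophole}\label{sec.loophole}

\subsection{Bounded Restoring Force}

Fix a smooth, concave, non-decreasing function $h$ on $[0,\infty)$, with $h(t)=t$ for $t\le1$ and $h$ constant for $t\ge2$. Define
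\begin{equation}
P(Q,\chi)=L\,h\!\left(\frac uL\right),\qquad u=\sqrt{\chi^2+f^2}-f\;,\qquad L=\ell\,e^{-\lambda Q}\;.
\label{P}
\end{equation}
The potential $FP$ describes a narrow well in a plateau, and has three useful properties.
\begin{itemize}
\item At the bottom of the well $\chi$ has mass $m^2=F/f$, which can be large.
\item The restoring force never exceeds $F$, however large $m$ is.
\item Inside the well ($u\le L$) the potential is exactly independent of $Q$. On the plateau ($u\ge2L$) it is proportional to $e^{-\lambda Q}$.
\end{itemize}
A source weaker than $F$ leaves $\chi$ pinned in the well. A stronger source releases it onto the plateau, where it has no stationary point.

The function $u$ is familiar from axion monodromy \cite{MSW}. Destabilization of scalars by vacuum energy \cite{KL} or by dense matter \cite{HH,Balkin} is also well known. What we add is a way to use it so that \eqref{dS} holds everywhere, including the region where the two forces balance.

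\subsection{Coupling to Matter}

Let a matter sector have scalar fields $x$ and a differentiable potential $V_m$. We allow $V_m$ to depend on $Q$, provided $\partial_QV_m\le0$. Couple the sector to the metric $e^{-\kappa\chi/2}g_{\mu\nu}$, with $Q$ and $\chi$ canonical. The metric on the space of $x$ is then multiplied by $e^{-\kappa\chi/2}$, and
\begin{equation}
V=V_Q(Q)+F\,P(Q,\chi)+e^{-\kappa\chi}\,V_m\;.
\label{Vtotal}
\end{equation}
Choose $\delta>2\ell+f$ with $\epsilon:=\kappa\delta\le1$, and define $Q_1<0$ by $2L(Q_1)+f=\delta$. We impose three conditions.

\begin{quote}
(A) There are $E>0$ and $\eta\ge0$ such that, whenever $0<V_m<E$ and $Q\ge Q_1$,
\[
V_m\le\lambda^{-1}|\partial_QV_m|+\eta\,\|\nabla_xV_m\|\;.
\]
Here the norm is that of the matter sector at $\chi=0$.

(B) The energy $E$ is enough to release $\chi$: $\ \tau:=e^{\epsilon}F/(\kappa E)<1$.

(C) For $Q<Q_1$ we have $F(2L+1/\kappa)\le\epsilon V_Q$.
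\end{quote}

\statement{Theorem 2.} {\it Under \eqref{VQ} and (A), (B), (C), the potential \eqref{Vtotal} satisfies Conjecture 1 on the whole field space, with}
\begin{equation}
\frac1c=(1+2\epsilon)\sqrt{\frac1{\lambda^2}+\eta^2+\frac1{(1-\tau)^2\kappa^2}}\;.
\label{c}
\end{equation}

Nothing is assumed about the critical points of $V_m$ above $E$ or below zero. Condition (B) is a choice of $F$. Condition (C) is met by a double exponential \cite{BCN},
\begin{equation}
V_Q=\Lambda_Q^4\left(e^{-\lambda Q}+\xi\,e^{-n\lambda Q}\right),
\label{double}
\end{equation}
for any small $\xi>0$ and large enough $n$.

Condition (A) is also mild. Suppose that $V_m(x)$ is real analytic and that $\{0\le V_m\le E'\}$ is compact for some $E'>0$. The \L ojasiewicz inequality \cite{Loj} states that near each zero $|V_m|^\vartheta\le C\|\nabla V_m\|$, for some $C$ and some $\vartheta<1$. By compactness, finitely many such neighborhoods cover $\{0\le V_m\le E\}$ for small $E$. Thus (A) holds, and $\eta$ can be made as small as we like by lowering $E$. Taking $\kappa$ large and $\epsilon$ small, we obtain:

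\statement{Corollary.} {\it Every such matter sector, and in particular every polynomial potential which grows at infinity, has a completion \eqref{Vtotal} obeying Conjecture 1 with any prescribed $c<\lambda$.}

This is consistent with Theorem 1. The barriers decay first along $\chi$, and then along $Q$ on the plateau. They do not change along the valley in which our vacuum rolls, and only this valley is probed by long-range forces.

\section{QCD Axion}\label{sec.axion}

\subsection{The Reversed Condensate}

Theorem 2 applies directly to the standard model with an axion. In that case $E$ must lie below the axion maximum, at about $(100\text{ MeV})^4$. Matter pulls on $\chi$ with force $\kappa(\rho-3p)/4$, so $\chi$ is released at densities of order $10^{13}$--$10^{14}\text{ g/cm}^3$. This is harmless for ordinary stars, but it modifies neutron stars.

We can avoid this by using a difference between dense matter and the QCD maxima. Dense matter \emph{removes} the quark condensate, whereas at the axion and pion maxima the condensate is \emph{reversed}. A field coupled to a quark mass is therefore pulled twice as hard at a maximum as in chirally restored matter. We place its threshold between the two.

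\subsection{The Model}

The pseudoscalar octet and the axion combine into a matrix $W\in U(3)$ with $\det W=e^{ia/f_a}$. The leading-order chiral potential, including electromagnetism \cite{DV,Urech}, is $V_u+V_d+V_s$, where
\begin{align}
V_q&=B_q\,(1-{\rm Re}\,W_{qq})\qquad(q=d,s)\;,\nonumber\\
V_u&=B_u\left[1-{\rm Re}\,W_{uu}+\tfrac{\zeta}{2}\left(1-|W_{uu}|^2\right)\right].
\label{chiral}
\end{align}
Here $B_q=m_q|\langle\bar qq\rangle|$, so that $(B_u,B_d,B_s)\simeq(0.5,\,1.05,\,21)\times10^8\text{ MeV}^4$, and $\zeta=f_\pi^2(m_{\pi^+}^2-m_{\pi^0}^2)/B_u\simeq0.22$. The proof uses only
\begin{equation}
m_u/m_d\le0.49\;,\qquad m_d/m_s\le0.09\;,\qquad0\le\zeta\le1/4\;,\qquad f_a\ge v\;.
\label{inputs}
\end{equation}
The axion maximum of \cite{MYY} is $W={\rm diag}(-1,1,1)$. The pion maximum of \cite{CCS} is $W={\rm diag}(-1,-1,1)$.

We introduce three canonical fields $\chi_q$, and take $m_q\propto e^{-\kappa\chi_q}$ and $\alpha_{\rm em}\propto e^{-\kappa\chi_u}$ at fixed QCD scale. These couplings preserve the Peccei--Quinn symmetry, so the axion still solves the strong CP problem. The matter potential is
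\begin{equation}
V_m=V_H+\sum_{q=u,d,s}\left[F_q\,P(Q,\chi_q)+e^{-\kappa\chi_q}V_q(W)\right].
\label{Vm}
\end{equation}
We insert it in \eqref{Vtotal}, and write $\chi_0,F_0,E_0$ for $\chi,F,E$ there. The field $\chi_0$ takes care of the Higgs and of everything else above $E_0$. We choose
\begin{gather}
\kappa=10^4\;,\qquad\delta=10^{-6}\;,\qquad\ell=10^{-16}\;,\qquad f=100\text{ MeV}\;,\nonumber\\
E_0=(400\text{ MeV})^4\;,\qquad F_0=\tfrac12\kappa E_0\;,\qquad F_q=\tfrac32\kappa B_q\;,
\label{parameters}
\end{gather}
and the quintessence potential \eqref{double} with $\lambda=0.6$, $n=6$ and $\xi=10^{-10}$. Its second term is negligible for $Q>-6$.

\statement{Theorem 3.} {\it This model satisfies Conjecture 1 for all values of $Q$, $\chi_0$, $\chi_q$, $H$ and $W$, with}
\begin{equation}
\frac1c=1.02\sqrt{\frac1{\lambda^2}+0.013+(100f_a)^2}\;.
\label{cSM}
\end{equation}
{\it In particular $c>0.5$ for $f_a\le10^{-2}$, and $c>0.58$ for $f_a\le10^{-3}$.}

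These values exceed \eqref{CCSbound} by a factor of more than $35$. The second is within four percent of the upper limit $c\le0.6$ set by the quintessence potential itself.

The explicit form \eqref{Vm} is used only where $V_m<E_0$. In that region $|H|$ agrees with $v$ to about one part in $10^5$, which justifies separating the Higgs and chiral potentials. Above $E_0$ the potential can be changed arbitrarily, for example by radiative corrections or by a Peccei--Quinn radial mode, as long as $\partial_QV_m\le0$ and it stays above $E_0$. One can also arrange that the quark masses remain small throughout the region $V_m<E_0$; see the end of Appendix \ref{app.chiral}.

\section{Observational Constraints}\label{sec.obs}

\subsection{No Long-Range Force}

In a static body the fields $\chi_i$ ($i=0,u,d,s$) obey, as long as they are inside their wells,
\begin{equation}
\nabla^2\chi_i=F_i\,u'(\chi_i)-\kappa D_i(\vec r)\;.
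\label{static}
\end{equation}
Here $D_0=(\rho-3p)/4$. Up to electromagnetic terms $D_q=(1-r_q)B_q$, where $r_q$ is the condensate in units of its vacuum value. Suppose that everywhere
\begin{equation}
|D_q|\le1.45\,B_q\;,\qquad|\rho-3p|\le6\text{ GeV/fm}^3\;.
\label{safe}
\end{equation}
Then $\kappa|D_i|\le0.97F_i<F_i\,u'(4f)$. The constants $\pm4f$ are therefore a supersolution and a subsolution of \eqref{static}. Hence, for a body of any size and shape, there is a solution with
\begin{equation}
|\chi_i|\le4f\;.
\label{pinned}
\end{equation}
It is locally stable because $u$ is convex. Particle masses change by a fraction of order $4\kappa f\sim10^{-15}$, which justifies treating $D_i$ as given.

The solution \eqref{pinned} lies inside the wells whenever $L\ge4f$, that is for $Q\le10$. There $\partial_QP=0$ identically, so \emph{quintessence has no source at all}. It mediates no force, and its motion causes no variation of the constants of nature. The tests used in \cite{DHW,MYY,HIM,CCS} are passed automatically.

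Outside the body \eqref{static} and \eqref{pinned} give $\nabla^2|\chi_i|\ge(m_{\chi_i}^2/\sqrt{17})\,|\chi_i|$, so the new fields fall off exponentially. Their masses $m_{\chi_i}^2=F_i/f$ are
\[
(m_{\chi_u},\,m_{\chi_d},\,m_{\chi_s},\,m_{\chi_0})\simeq(1.8,\ 2.6,\ 11,\ 23)\text{ eV}\;,
\]
and the range of the force is below a micron. The largest Yukawa coupling to nucleons is that of $\chi_0$, namely $\kappa m_N/4\simeq10^{-15}$. The strongest limit in this mass range comes from neutron star cooling, and is $5\times10^{-14}$ \cite{Fiorillo}. The photon coupling of $\chi_u$ is $4\times10^{-15}\text{ GeV}^{-1}$, far below stellar limits.

\subsection{Dense Matter}

Condition \eqref{safe} holds by many orders of magnitude in laboratory bodies, the Sun and white dwarfs. For neutron stars it rests on the following physical estimates, which are not part of our theorems.

To first order in the quark masses, the free energy of a medium is $\Omega_0-\sum_qr_qB_q$. The transformation $q_R\to-q_R$, $a\to a+\pi f_a$ preserves $\Omega_0$ and reverses $r_q$. An equilibrium state thus has $r_q\ge0$, or $D_q\le B_q$, whatever its phase. Since matter is expected to reduce the condensate, we also have $D_q\gtrsim0$.

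The margin in \eqref{safe} leaves room for corrections. For free quarks at chemical potential $\mu$, the second-order term is $3m_q^2\mu^2/2\pi^2$, which is $0.16B_s$ for the strange quark at $\mu=500$ MeV. The electromagnetic terms are of order $\zeta B_u/2\simeq0.1B_u$. Finally, central energy densities of neutron stars are below about $2\text{ GeV/fm}^3$, so that $0\le p\le\rho$ gives $|\rho-3p|\le4\text{ GeV/fm}^3$.

In matter the pinned state can be metastable. Rescaling $\chi$ by $\ell$ shows that the tunneling action is of order $\ell^3/F_i\gtrsim10^{23}$ or larger, so this decay is irrelevant.

\section{Beyond the Higgs}\label{sec.beyond}

Spontaneous CP breaking \cite{Nelson,Barr} was suggested in \cite{MYY} as an alternative to the axion. It has two degenerate vacua separated by a wall, and is therefore constrained by case (b) of Theorem 1 just as the axion is by case (c). Both can be completed by Theorem 2. Conjecture 1 thus gives no reason to prefer one of these solutions of the strong CP problem to the other.

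Theorem 2 also allows metastable vacua, since $V_m$ may have local minima above $E$ and may become negative. Metastable supersymmetry breaking \cite{ISS}, which was excluded in \cite{MYY}, is therefore allowed whenever (A) holds. For a general sector $E$ may be small, and the checks of section \ref{sec.obs} must then be repeated.

\section{Status of the Conjecture}\label{sec.status}

The maxima of the Higgs, axion and pion potentials do not by themselves force us to modify Conjecture 1. They require the barriers to decay as in \eqref{nogo}. If quintessence is weakly coupled in our vacuum, the stabilization assumed in \eqref{harmonic} must fail, and we have shown that it can fail without a long-range force.

Our result has the following limitations.
\begin{itemize}
\item The potentials are chosen by hand. In particular, the dependence of the vacuum energy on $\chi_q$, including radiative corrections, must be cancelled by the bare potential. The earlier bounds also allow an arbitrary potential, so this does not affect the comparison with them. We give no string construction, and no evidence that the conjecture is true.
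\item Theorem 3 treats QCD through its leading-order chiral potential. Possible extrema along heavy composite directions, such as the $\sigma$ meson, are covered only if they lie above $E_0$. The simpler model with $\chi_0$ alone and a lower threshold covers them too, but modifies neutron stars.
\item We have not studied temperatures above about $100$ MeV, where the fields can be released. A lower reheating temperature is allowed by the data \cite{deSalas}, but we must then assume that the fields start in their wells.
\end{itemize}

\appendix

\section{Analysis of the No-Go Theorem}\label{app.nogo}

\subsection{A Saddle at Infinity}

The following is a variant of a classical example in calculus. With $y=|H|^2$ and a real field $S$, let
\[
V=(y-1)^2(y-3)^2+\left(y(y-2)^2-e^S\right)^2\;.
\]
The equation $\partial_SV=0$ gives $e^S=y(y-2)^2$, and hence $y\ne0,2$. The remaining equation is then $(y-1)(y-2)(y-3)=0$. The only critical points are at $y=1$ and $y=3$, and both are non-degenerate minima with $V=0$. All three conditions of \cite{MYY} hold. Conjecture 1 is nevertheless violated, at $y=2$ and $S\to-\infty$, as Theorem 1 predicts.

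\subsection{Proof of Theorem 1}

Choose $\max(V(p),0)<b_0<b_1<b_-$. Let $\varphi$ be a smooth function with values in $[0,1]$, equal to $0$ below $b_0$ and to $1$ above $b_1$. The vector field
\[
-\varphi(V)\,\frac{\nabla V}{\|\nabla V\|}
\]
is $C^1$ on the open set $\{V<b_0\}\cup\{\nabla V\ne0\}$, which contains $N$ by \eqref{dS}. Its norm is at most one. Since $N$ is compact, the flow starting on $\Gamma$ exists for a time $\Delta$ and stays in $N$.

The flow fixes $p$ and $p'$. It commutes with $\sigma$, and so takes fixed points of $\sigma$ to fixed points of $\sigma$. In all three cases the image of $\Gamma$ at time $\Delta$ therefore meets $\Sigma$, at a point where $V\ge b_-$.

Consider the flow line ending at this point. As $V$ never increases, we have $V>b_1$ and $\varphi=1$ all along it. Thus $d\ln V/dt=-\|\nabla V\|/V\le-c$. The line starts at $V\le b_+$, and \eqref{nogo} follows.

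\section{Analysis of the Loophole}\label{app.loophole}

\subsection{One Field}

Let $\Phi=FP+Y$ and $Y=e^{-\kappa\chi}y$, where $y$ does not depend on $\chi$. Write
\[
g=|\partial_\chi\Phi|\;,\qquad R=-\lambda^{-1}F\,\partial_QP\;,\qquad Y^+=\max(Y,0)\;.
\]
We call a point \emph{pinned} if $0<\chi<\delta$ and $0<y<E$, and \emph{free} otherwise.

\statement{Lemma 1.} {\it We have $R\ge0$. If $Q\ge Q_1$ and (B) holds, then}
\begin{align}
\Phi&\le R+\delta\,g+(1+\epsilon)Y^+&&\text{\it at every point,}\label{L1}\\
Y^+&\le\frac{g}{(1-\tau)\kappa}&&\text{\it at free points.}\label{L2}
\end{align}

To prove this, put $t=u/L$. Then $R=FL\,(h-th')$, which is non-negative because $h$ is concave and $h(0)=0$. We have $FP=R+X$ with $X=Fuh'$.

The derivative $\partial_\chi P=u'h'$ is at most one in size, and is non-positive for $\chi\le0$. It vanishes unless $u<2L$, and this inequality implies $|\chi|<2L+f\le\delta$. Convexity gives $u\le\chi u'$. Using $\partial_\chi\Phi=F\partial_\chi P-\kappa Y$, we find
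\[
X\le\delta\,|F\partial_\chi P|\le\delta\,(g+\kappa|Y|)=\delta\,g+\epsilon|Y|\;.
\]
Since $\epsilon\le1$, we have $Y+\epsilon|Y|\le(1+\epsilon)Y^+$, and \eqref{L1} follows.

For \eqref{L2} we may assume $Y>0$. If $\chi\le0$ or $\chi\ge\delta$, then $\partial_\chi P\le0$ and so $g\ge\kappa Y$. Otherwise $0<\chi<\delta$ and $y\ge E$. Then $F=\tau\kappa e^{-\epsilon}E\le\tau\kappa Y$, and $g\ge\kappa Y-F\ge(1-\tau)\kappa Y$. This proves the lemma.

\subsection{Proof of Theorem 2}

Take $y=V_m$, so that $V=V_Q+\Phi$ and $g=|\partial_\chi V|$. All contributions to $\partial_QV$ have the same sign, so
\begin{equation}
|\partial_QV|\ge\lambda V_Q+\lambda R+e^{-\kappa\chi}|\partial_QV_m|\;.
\label{dQ}
\end{equation}
We claim that at every point
\begin{equation}
V\le(1+2\epsilon)\left[\frac{|\partial_QV|}{\lambda}+\eta\,\|\nabla_xV\|+\frac{g}{(1-\tau)\kappa}\right].
\label{master}
\end{equation}
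There are three cases.

\emph{Free points with $Q\ge Q_1$.} Combine \eqref{L1}, \eqref{L2} and \eqref{dQ}, and use $\delta=\epsilon/\kappa$.

\emph{Pinned points with $Q\ge Q_1$.} Here $\chi>0$, so the rescaling of the matter metric gives
\[
\|\nabla_xV\|=e^{\kappa\chi/4}e^{-\kappa\chi}\|\nabla_xV_m\|\ge e^{-\kappa\chi}\|\nabla_xV_m\|\;.
\]
By (A), $Y\le\lambda^{-1}e^{-\kappa\chi}|\partial_QV_m|+\eta\|\nabla_xV\|$. Insert this in \eqref{L1} and use \eqref{dQ}.

\emph{Points with $Q<Q_1$.} We have $P\le2L$ and $\kappa Y\le F+g$. By (C), $V\le(1+\epsilon)V_Q+g/\kappa$, and we again use \eqref{dQ}.

This proves \eqref{master}. The Cauchy--Schwarz inequality then gives \eqref{dS} with the constant \eqref{c}.

\section{Analysis of the Chiral Potential}\label{app.chiral}

\subsection{A Gradient Bound for Arbitrary Masses}

We must control all directions of $U(3)$, including points where the fields $\chi_q$ have made two quark masses degenerate. Put
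\[
Y_q=e^{-\kappa\chi_q}V_q\ge0\;,\qquad b_q=e^{-\kappa\chi_q}B_q\;,\qquad E_q=\tfrac74B_q\;.
\]
As in Lemma 1, the flavor $q$ is pinned if $0<\chi_q<\delta$ and $0<V_q<E_q$, and is free otherwise. Let $Y_{\rm free}$ be the sum of $Y_q$ over the free flavors.

Vary $W$ by $dW=WA$, with $A$ anti-Hermitian. Then $d\sum_qY_q=-{\rm Re}\,{\rm tr}(MWA)$, where
\[
M={\rm diag}\left(b_u(1+\zeta\overline{W}_{uu}),\ b_d,\ b_s\right).
\]
In the metric $\|dW\|^2={\rm tr}\,dW^\dagger dW$, the norm of the gradient is thus the Frobenius norm of the anti-Hermitian part $G$ of $MW$:
\begin{equation}
G_{pq}=\tfrac12\left(M_pW_{pq}-\overline{M_qW_{qp}}\right),\qquad G_{pp}=i\,b_p\,{\rm Im}\,W_{pp}\;.
\label{G}
\end{equation}

\statement{Lemma 2.} {\it Assume \eqref{inputs} and $\epsilon\le0.01$. Then for all $W$ and all $\chi_q$,}
\begin{equation}
\sum_qY_q\le54\,\|G\|+84\,Y_{\rm free}\;.
\label{L3}
\end{equation}

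Let $\beta_q=|M_q|$, so that $\beta_d=b_d$, $\beta_s=b_s$ and $\frac34b_u\le\beta_u\le\frac54b_u$. By \eqref{inputs}, pinned flavors satisfy
\begin{equation}
\beta_u/\beta_d\le5/8\;,\qquad\beta_d/\beta_s\le1/10\;,\qquad\beta_u/\beta_s\le1/16\;.
\label{ratios}
\end{equation}
No such relation is assumed for free flavors. By unitarity,
\[
w_p^2:=1-|W_{pp}|^2=\sum_{q\ne p}|W_{pq}|^2=\sum_{q\ne p}|W_{qp}|^2\;.
\]

Fix a pinned flavor $p$. We bound $Z_p:=\beta_pw_p^2=\sum_{q\ne p}\beta_p|W_{pq}|^2$ term by term. If $q$ is pinned and heavier than $p$, we use $\beta_p|W_{pq}|^2\le(\beta_p/\beta_q)Z_q$. For the other $q$ we use \eqref{G}, which gives
\[
\beta_p|W_{pq}|^2\le2|G_{pq}||W_{pq}|+\beta_q|W_{qp}||W_{pq}|\;.
\]
The terms on the right are bounded as follows.
\begin{itemize}
\item The first terms sum to at most $\sqrt2\,\|G\|$, by Cauchy--Schwarz and $|G_{pq}|=|G_{qp}|$.
\item If $q$ is free, the second term is at most $\beta_qw_q^2\le2\beta_q(1-{\rm Re}\,W_{qq})\le\frac52Y_q$.
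\item The second terms with $q$ pinned and lighter than $p$ sum to at most $k_pZ_p$, by Cauchy--Schwarz and \eqref{ratios}. Here $k_s=1/10$, $k_d=5/8$ and $k_u=0$.
\end{itemize}
With $K=\sqrt2\,\|G\|+\frac52Y_{\rm free}$, we have shown that
\[
(1-k_p)Z_p\le K+\sum_{q\text{ pinned, heavier}}\frac{\beta_p}{\beta_q}Z_q\;.
\]
Solving from the heaviest flavor down, we find for those flavors which are pinned
\[
Z_s\le\tfrac{10}9K\;,\qquad Z_d\le\tfrac{80}{27}K\le3K\;,\qquad Z_u\le\left(1+\tfrac{15}8+\tfrac5{72}\right)K\le3K\;.
\]

A pinned flavor has $1+{\rm Re}\,W_{pp}>1/4$. Hence
\[
b_p(1-{\rm Re}\,W_{pp})\le4b_p\left[({\rm Im}\,W_{pp})^2+w_p^2\right]\le4|G_{pp}|+4b_pw_p^2\;.
\]
This gives $Y_p\le4|G_{pp}|+4Z_p$ for $p=d,s$. Including the electromagnetic term, $Y_u\le4|G_{uu}|+\frac{33}8b_uw_u^2\le4|G_{uu}|+\frac{11}2Z_u$. Adding up,
\[
\sum_{p\text{ pinned}}Y_p\le4\sqrt3\,\|G\|+33K\le54\,\|G\|+83\,Y_{\rm free}\;,
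\]
which proves \eqref{L3}.

\subsection{Proof of Theorem 3}

We check the conditions of Theorem 2, with $\epsilon=0.01$. The matter fields are $x=(\chi_q,H,W)$, and $\partial_QV_m\le0$ by Lemma 1.

For (A), let $Q\ge Q_1$ and $0<V_m<E_0$. Apply Lemma 1 to each flavor, with $y=V_q$, $E=E_q$ and $\tau=\frac67e^{0.01}<0.866$. Together with Lemma 2 this gives
\begin{equation}
V_m-V_H\le\frac{|\partial_QV_m|}{\lambda}+\frac{640}{\kappa}\sum_q|\partial_{\chi_q}V_m|+55\,\|G\|\;,
\label{inner}
\end{equation}
where we used $0.01+1.01\times84/0.134<640$.

Since $|da|/f_a=|{\rm tr}\,W^\dagger dW|\le\sqrt3\,\|dW\|$ and $f_\pi\ll f_a$, the physical metric obeys $ds^2\le(1.8f_a)^2\|dW\|^2$. Hence $\|G\|\le1.8f_a\|\nabla_WV_m\|$.

All terms of \eqref{Vm} are non-negative, so $V_H<E_0<\lambda_Hv^4/4$. Thus $\bigl||H|^2-v^2\bigr|<v^2/2$, and
\[
V_H=\frac{\bigl||H|^2-v^2\bigr|}{2\sqrt2\,|H|}\,\|\nabla_HV_m\|\le\frac v4\,\|\nabla_HV_m\|\;.
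\]
Adding this to \eqref{inner} and using Cauchy--Schwarz, we obtain (A) with
\[
\eta^2=3\,(0.064)^2+(99f_a)^2+v^2/16\le0.0123+(100f_a)^2\;.
\]

Condition (B) holds for $\chi_0$ with $\tau=e^{0.01}/2$, and the last term under the square root in \eqref{c} is below $10^{-7}$.

For (C), note that $e^{-\lambda Q_1}\simeq5\times10^9$. At $Q=Q_1$ the left-hand side is at most $0.505E_0\simeq1.3\times10^{34}\text{ eV}^4$, while $\epsilon V_Q>3\times10^{35}\text{ eV}^4$. As $Q$ decreases, the left-hand side grows no faster than $e^{-\lambda Q}$, and the right-hand side at least as fast. Theorem 2 now gives \eqref{cSM}. This completes the proof.

Finally, large negative $\chi_q$ would make a quark too heavy for the chiral expansion. To remove this region, replace $V_q$ by $V_q+E_0\,\psi(\chi_q)$. Here $\psi$ is smooth and non-increasing, equal to $1$ for $\chi_q\le-\delta$ and to $0$ for $\chi_q\ge-\delta/2$. For $\chi_q<0$ we then have $\partial_\chi P\le0$ and $\partial_\chi Y_q\le-\kappa Y_q$. Both $|F_q\partial_\chi P|$ and $\kappa Y_q$ are at most $g$, so Lemma 1 still holds. Lemma 2 holds because only free terms have been increased. Theorem 3 is unchanged, and in the region $V_m<E_0$ no quark mass now exceeds its physical value by more than a factor $e^{0.01}$.

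\end{document}
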